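\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{alg}{Algorithm}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\pv}{\mathsf p}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\detp}{\operatorname{det}_+}

\begin{document}

\title{The exact asymptotic false discovery rate\\ of peak detection on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Benjamini--Hochberg procedure applied to the local maxima of a needlet-filtered signal in isotropic Gaussian noise on the sphere. Asymptotic control of the False Discovery Rate (FDR) was known for many strong, well-separated sources. We prove that at high frequency the FDR equals the nominal level times the expected proportion of null maxima, up to an error that vanishes uniformly over all source configurations. The number, positions and amplitudes of the sources are arbitrary; the location tolerance depends only on the resolution and on the logarithm of the total flux. For the usual Mexican needlet and a slightly sparse sky, the tolerance can be reduced to the main lobe of the filter, which is the optimal order. We also find the exact limiting power, and show that FDR control can fail at fixed frequency.

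\begin{itemize}
\item \textbf{Keywords and Phrases:} Gaussian random fields; Sphere; Needlets; Local maxima; False discovery rate; Cameron--Martin space; Power.
\item \textbf{AMS Classification:} 60G15; 60G60; 62H15; 62M40
\end{itemize}
\end{abstract}

\section{Introduction}

Searching a smooth noisy image for localized objects is a multiple testing problem in which the data select the hypotheses. The Smoothing and TEsting of Maxima (STEM) algorithm of \cite{SGA,CS} filters the image, assigns a $p$-value to the height of each local maximum, and applies the Benjamini--Hochberg (BH) procedure \cite{BH}. Cheng, Cammarota, Fantaye, Marinucci and Schwartzman \cite{CCFMS} adapted it to the sphere, filtering with Mexican needlets at frequency $B^j$. Their method has since been used to search for point sources in maps of the Cosmic Microwave Background \cite{CD}.

The main theorem of \cite{CCFMS} bounds the False Discovery Rate (FDR) by a quantity that tends to the nominal level $\alpha$ as $j\to\infty$. It concerns a growing number of separated sources with amplitudes bounded below. After filtering, each such source exceeds the noise by a power of $B^j$, and asymptotically all are found. The Euclidean results of \cite{SGA,CS,Eld} also concern regimes where the power tends to one. Green and Taylor \cite{GT} allow peaks that may be missed, but control a per-comparison error rate. In practice most sources are faint, some are blended, and there may be few or none to find.

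Our purpose is to remove the assumptions on the sources and to replace the bound by an identity. Let $M$ be the number of local maxima, and $M_0$ the number of those in the null region. Theorem \ref{thm:FDR} shows that the unmodified algorithm satisfies
\[
\sup_{\text{all source configurations}}\Big|\FDR-\alpha\,\E\Big[\frac{M_0}{M}\Big]\Big|\longrightarrow0\qquad(j\to\infty).
\]
This is the analogue of the exact formula for independent tests. For point sources of polynomially bounded total flux, it needs a location tolerance of order $\sqrt j\,B^{-j}$. Theorem \ref{thm:lobe} gives FDR control at the optimal order $B^{-j}$, a case left aside in \cite[Remark 5.4]{CCFMS}. Theorem \ref{thm:power} computes the limiting power: with $N$ sources, the transition occurs at $\sqrt{2\log(B^{2j}/N)}$ noise standard deviations. One might hope that $\FDR\le\alpha$ holds at each fixed frequency. Proposition \ref{prop:fixed} disproves this.

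The main difficulty arises when there are few discoveries. The BH threshold then lies among the extremes of the noise, and convergence of the empirical distribution of the null $p$-values is not enough \cite{GF}. Extremes of weakly dependent light-tailed statistics are known to behave much as in the independent case \cite{CH}. Here, however, the threshold also depends on arbitrary signal peaks and on the random number $M$. Needlet correlations take both signs, so the positive dependence theory of \cite{BY} does not apply. Gaussian dependence can in fact inflate the FDR \cite{Dob,Lei}, and the recent bounds of \cite{SG,Wei}, which are uniform over the mean of a Gaussian vector, lose at least a factor $\log(1/\alpha)$.

We condition on a high null peak and raise it slightly, adding a multiple of a Cameron--Martin function that has constant sign outside a small disc. With high probability no critical point is created or destroyed, so $M$ stays fixed and all other peaks move in one direction. Both signs are available. The threshold is therefore almost increasing and almost decreasing in the height of the peak, hence almost independent of it. We borrow the conditional model of \cite{Lin}, the leave-one-out identity \cite{FZ}, the summation by parts of \cite{BY}, the use of small Cameron--Martin shifts in level-set percolation \cite{MV}, and a volume argument from \cite{NS}.

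Sections \ref{S:model}--\ref{S:scheme} describe the model, the filter and the testing scheme. Section \ref{S:main} contains the main results. Two appendices prove the ergodic and decoupling estimates on which they rest.

\section{The model}\label{S:model}

On the unit sphere $\mathbb S^2$ we observe
\[
y(x)=\sum_{k=1}^Na_k\,h(x;t_N,\xi_k)+z(x),\qquad
h(x;t,\xi)=\sum_{\ell\ge0}e^{-\ell(\ell+1)t}\,\frac{2\ell+1}{4\pi}P_\ell(\langle x,\xi\rangle),
\]
where the $P_\ell$ are the Legendre polynomials. A \emph{configuration} is any choice of $N\ge0$, amplitudes $a_k>0$, positions $\xi_k$ and width $t_N>0$. The noise $z$ is a centred isotropic Gaussian field with known angular power spectrum $(C_\ell)_{\ell\ge1}$. Fix $B>1$ and an integer $p\ge1$, the order of the needlet.

\begin{condition}\label{C:spec}
We have $C_\ell=\ell^{-\gamma}G(\ell)$ with $2<\gamma<4p+2$, where $G$ is bounded above and below by positive constants and $|G(\ell+1)-G(\ell)|=O(1/\ell)$.
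\end{condition}

This condition is assumed throughout. It allows non-integrable correlations of the filtered noise, and $G$ need not converge. The level $\alpha\in(0,1)$ is fixed and $j$ is large. Constants $c,C>0$ may depend on the fixed parameters, but never on $j$ or on the configuration. We write $\phi$ and $\Phi$ for the standard normal density and distribution function.

\section{Filtering and smoothing}

Put $L=B^j$ and $\zeta_\ell=\sqrt{\ell(\ell+1)}/L$. The Mexican needlet transform multiplies the $\ell$th harmonic component by $\zeta_\ell^{2p}e^{-\zeta_\ell^2}$. In \cite{CCFMS} it is written with $\ell/L$ in place of $\zeta_\ell$. We keep the original form of \cite{GM}, to which the Gaussian tail bounds used in \cite{CCFMS} refer.

We divide the filtered field by the standard deviation of the filtered noise, which is of order $L^{1-\gamma/2}$, and dilate $\mathbb S^2$ to the sphere $S$ of radius $L$. The result is
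\[
Y=\mu+f,
\]
where $\mu$ is deterministic and $f$ is centred and isotropic with unit variance. Distances $d$, areas $|\cdot|$ and covariant derivatives refer to $S$ unless stated otherwise.

\subsection{The filtered signal}

Let $h_t(d)$ be the heat kernel of $S$, and $T=1+L^2t_N$. Then
\[
\mu=\sum_{k=1}^Nc_k\Psi(d(\cdot,\xi_k)),\qquad \Psi=(-\partial_t)^ph_t\big|_{t=T},\qquad c_k\asymp a_kL^{1+\gamma/2}.
\]
The signal-to-noise ratio of source $k$ is $A_k=c_k\Psi(0)$.

We use three classical estimates, all uniform in $L\ge1$. For fixed $t,\epsilon>0$ we have \cite{CY,LY}
\begin{equation}\label{H1}
(4\pi t)^{-1}e^{-d^2/4t}\le h_t(d)\le Ce^{-d^2/((4+\epsilon)t)}.
\end{equation}
For each fixed $i$,
\begin{equation}\label{H2}
|\nabla^ih_t|\le Ce^{-cd^2/t}\qquad(t\ge1).
\end{equation}
For $t=1$ this follows by interpolating \eqref{H1} with the boundedness of all derivatives. Scaling gives $t\le L^2$, and for larger $t$ it only asserts boundedness. Finally, the short-time expansion \cite[Theorem 2.30]{BGV} gives
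\begin{equation}\label{H3}
h_t(d)=(4\pi t)^{-1}e^{-d^2/4t}\,(1+O(1/L))\qquad(1\le t\le3,\ d\le C\sqrt j).
\end{equation}
Here the $O(1/L)$ term may be differentiated any fixed number of times, in $t$ and in normal coordinates.

\subsection{The filtered noise}

The covariance of $f$ is
\[
r(d)=\sum_{\ell\ge1}w_\ell P_\ell(\cos(d/L)),\qquad w_\ell\asymp L^{-1}\zeta_\ell^{4p+1-\gamma}e^{-2\zeta_\ell^2},\qquad\sum_\ell w_\ell=1.
\]
Write $r_x=r(d(x,\cdot))$ and $Jf=(f,\nabla f,\nabla^2f)\in\mathbb R^6$. By isotropy, $\nabla f(x)$ is independent of $(f(x),\nabla^2f(x))$ and has covariance $\lambda I$, where $\lambda=\frac12\sum w_\ell\zeta_\ell^2\asymp1$.

\begin{lemma}\label{lem:noise}
There are constants $\eta,\epsilon_0\in(0,1)$ with the following properties.

(a) Derivatives of $f$ of each fixed order have bounded variance. On any ball of radius $2$ we have $\PP(\|f\|_{C^3}>U)\le Ce^{-cU^2}$, also when $f$ is conditioned on the vanishing of finitely many linear functionals. Moreover $\nabla^2r_x\preceq-cI$ within distance $\epsilon_0$ of $x$.

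(b) The covariances between $Jf(x)$ and $Jf(x')$ are $O(d(x,x')^{-\eta})$.

(c) If $d(x,x')\ge\epsilon_0$, the covariance matrix of $(Jf(x),Jf(x'))$ is at least $cI$.
\end{lemma}

\begin{proof}
(a) We have $\E|\Delta^if|^2=\sum w_\ell\zeta_\ell^{4i}\le C$ for each $i$. Elliptic estimates, Sobolev embedding and the Borell--TIS inequality give the variance and tail bounds. Anderson's inequality covers the conditioned field. The last claim follows from $\nabla^2r_x(x)=-\lambda I$ and the boundedness of $\nabla^3r_x$.

(b) Mehler's formula writes $P_\ell(\cos\vartheta)$ as an integral of $\sin((\ell+\frac12)\psi)$ against a positive weight on $[\vartheta,\pi]$. The partial sums of these sines lie between $0$ and twice their Abel sum. Hence $0\le\sum_{\ell=0}^kP_\ell(\cos\vartheta)\le1/\sin(\vartheta/2)$.

Let $d\ge1$ and $\ell_0=\lceil L/\sqrt d\rceil$. Condition \ref{C:spec} gives $|w_{\ell+1}-w_\ell|\le C\ell^{-1}(1+\zeta_\ell^2)w_\ell$, so $(w_\ell)_{\ell\ge\ell_0}$ has total variation $O(1/\ell_0)$. Summing by parts,
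\[
|r(d)|\le\sum_{\ell<\ell_0}w_\ell+\frac{CL}{d\ell_0}\le Cd^{-(4p+2-\gamma)/2}+Cd^{-1/2}.
\]
Interpolation with the bounded higher derivatives of the covariance gives (b).

(c) The variance of any linear functional of $f$ is comparable to its value when $G\equiv1$, so assume $G\equiv1$. By the Mehler--Heine formula and (a), the covariance in normal coordinates converges, locally and with all derivatives, to that of a planar stationary field. Its spectral density is proportional to $|\zeta|^{4p-\gamma}e^{-2|\zeta|^2}$. This is positive almost everywhere, so the jets at distinct points are jointly nondegenerate. Compactness handles bounded distances, and (b) handles large ones.
\end{proof}

\section{The multiple testing scheme}\label{S:scheme}

\subsection{The signal and null regions}

For a tolerance $\rho>0$, the null region $\mathbb D_0^\rho\subset\mathbb S^2$ consists of the points at angular distance more than $\rho$ from every source. Its complement is the signal region. With a large constant $C_0$, define
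\begin{equation}\label{eq:rho}
\rho_j^*=C_0\sqrt{(B^{-2j}+t_N)\log\Big(B^j+\sum_ka_k\Big)}.
\end{equation}
Let $\Lambda=C(L+\sum c_k)$, so that $\log\Lambda\asymp\log(B^j+\sum a_k)$. By \eqref{H2},
\begin{equation}\label{eq:leak}
\|\mu\|_{C^3(S)}\le\Lambda,\qquad\|\mu\|_{C^3}\le1/L\ \text{ at distance at least $L\rho_j^*/2$ from all sources.}
\end{equation}
The same bounds hold for the contribution of any subfamily of sources.

The next condition is \emph{not} used in Theorem \ref{thm:FDR}. Under it, $T\le2$ and $\rho_j^*\asymp\sqrt j\,B^{-j}$.

\begin{condition}\label{C:flux}
We have $t_N\le B^{-2j}$ and $\sum_ka_k\le B^{\kappa j}$ for a fixed $\kappa>0$.
\end{condition}

\subsection{Peak heights and P-values}

For any smooth $\mu$, the field $Y$ is almost surely a Morse function. Let $\mathcal T$ be its set of local maxima and $M=\#\mathcal T\ge1$. Given $Y(x)=u$ and $\nabla Y(x)=0$, the field has the law of
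\[
Y^{x,u}=u\,r_x+g,\qquad g=Y-Y(x)r_x-\lambda^{-1}\sum_{i=1}^2\partial_iY(x)\,\E[\partial_if(x)f(\cdot)].
\]
The field $g$ does not depend on $u$. We have
\[
-\nabla^2Y^{x,u}(x)=\lambda(u-\mu(x))I-\nabla^2\mu(x)+W,
\]
where $W$ is a centred Gaussian symmetric matrix with covariance bounded above and below.

Let $\detp$ be the determinant on positive definite matrices and zero elsewhere, and put
\[
K_\mu(x,u)=\frac{e^{-|\nabla\mu(x)|^2/2\lambda}}{2\pi\lambda}\,\phi(u-\mu(x))\,\detp\big(-\nabla^2Y^{x,u}(x)\big).
\]
The weighted Kac--Rice formula \cite[Theorem 6.4]{AW}, extended by a monotone class argument, states that for measurable $\Theta\ge0$
\begin{equation}\label{eq:KR}
\E\sum_{x\in\mathcal T}\Theta(x,Y)=\int_S\int_{\mathbb R}\E\big[K_\mu(x,u)\,\Theta(x,Y^{x,u})\big]\,du\,dx.
\end{equation}
For pure noise, write $I_0(u)=\E K_0(x,u)>0$. The mean number of maxima per unit area is $\iota=\int I_0\asymp1$, and their height has tail function $F(u)=\iota^{-1}\int_u^\infty I_0$. We have
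\begin{equation}\label{eq:F}
I_0(u)\asymp(1+u)^2\phi(u),\qquad F(u)\asymp(1+u)\phi(u)\qquad(u\ge0).
\end{equation}
We write $u_t=F^{-1}(t)$.

\subsection{The STEM algorithm, error and power}

\begin{alg}[STEM algorithm \cite{CCFMS}]
Compute $Y$ and its local maxima. Give each $x\in\mathcal T$ the $p$-value $\pv_x=F(Y(x))$. Let $R$ be the largest $k\ge0$ such that at least $k$ of these are at most $\alpha k/M$. Declare significant the $R$ maxima with $\pv_x\le\tau:=\alpha R/M$.
\end{alg}

For a Borel set $D\subset S$, let
\[
V_D(t)=\#\{x\in\mathcal T\cap D:\pv_x\le t\},\qquad\FDR(D)=\E\Big[\frac{V_D(\tau)}{R\vee1}\Big].
\]
When $D$ is the dilate of $\mathbb D_0^\rho$, we write $\FDR_\rho=\FDR(D)$ and $M_0=V_D(1)$. The quantity $\mathrm{Power}_\rho$ is the expected fraction of sources that have a significant maximum within angular distance $\rho$.

Let $\tau_x$ be the threshold obtained when $\pv_x$ is replaced by $0$. This replacement does not change the number of $p$-values at most $t$, for any $t\ge\pv_x$. Therefore
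\begin{equation}\label{eq:loo}
\tau_x\ge\max(\tau,\alpha/M),\qquad\pv_x\le\tau\iff\pv_x\le\tau_x,\qquad\pv_x\le\tau_x\implies\tau_x=\tau.
\end{equation}

\section{FDR Control and Power}\label{S:main}

\subsection{FDR Control}

Regions containing few maxima can be handled by a first moment bound.

\begin{lemma}\label{lem:small}
Let $m'\ge1$, and suppose $\E V_D(t)\le\Gamma t$ for $\alpha/m'\le t\le\alpha$. Then
\[
\FDR(D)\le\PP(M<m')+\Gamma(1+\log m')/m'.
\]
\end{lemma}

\begin{proof}
If $x$ is significant, then $\pv_x\le\alpha$ and $R\ge\max(1,M\pv_x/\alpha)$. So on $\{M\ge m'\}$,
\[
\frac{V_D(\tau)}{R\vee1}\le\sum_{x\in\mathcal T\cap D,\ \pv_x\le\alpha}\min\Big(1,\frac{\alpha}{m'\pv_x}\Big)=\frac{V_D(\alpha)}{m'}+\frac\alpha{m'}\int_{\alpha/m'}^\alpha\frac{V_D(t)}{t^2}\,dt.
\]
Now take expectations.
\end{proof}

For large regions we allow an arbitrary smooth signal $\mu$, provided it is small near $D$. The constant $C_1$ below is fixed in Appendix \ref{A:dec}.

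\begin{condition}\label{C:quiet}
The number $n=\log|D|$ exceeds a large constant. For some $\Lambda\ge n$ we have $\|\mu\|_{C^3(S)}\le\Lambda$, and $\|\mu\|_{C^3}\le n^{-2}$ within distance $C_1\sqrt{\log\Lambda}$ of $D$.
\end{condition}

Write $m=\iota|D|$ and $V=V_D$. The next two results are proved in the appendices. The first is an ergodic theorem that remains valid at levels exceeded by only a polylogarithmic number of maxima.

\begin{theorem}\label{thm:lln}
There is a constant $a>0$ such that, under Condition \ref{C:quiet} and with $t_*=n^a/m$,
\[
\E\Big|\frac{V(t_*)}{mt_*}-1\Big|\le\frac Cn,\qquad\PP\Big(\sup_{t_*\le t\le1}\Big|\frac{V(t)}{mt}-1\Big|>\frac Cn\Big)\le\frac Cn.
\]
\end{theorem}

The second covers the remaining levels. Let $\mathcal W=[n^{-3}/m,t_*]$. By \eqref{eq:F},
\begin{equation}\label{eq:window}
u_t=\sqrt{2n}+O(n^{-1/2}\log n)\qquad(t\in\mathcal W).
\end{equation}

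\begin{theorem}\label{thm:dec}
Assume Condition \ref{C:quiet}. Let $\chi$ be a function of $M$ with values in $[0,2]$. Put $\Theta_s(x,Y)=\chi\1\{\tau_x\le s\}$ if $Y$ is Morse with a local maximum at $x$, and $\Theta_s=0$ otherwise. Then for all $x\in D$, $s>0$ and $t,t'\in\mathcal W$,
\[
\big|\E\Theta_s(x,Y^{x,u_t})-\E\Theta_s(x,Y^{x,u_{t'}})\big|\le n^{-1/4}(\log n)^C.
\]
\end{theorem}

\begin{proposition}\label{prop:general}
Under Condition \ref{C:quiet}, $\big|\FDR(D)-\alpha\,\E[V(1)/M]\big|\le Cn^{-1/5}$.
\end{proposition}

\begin{proof}
Put
\[
\chi=\frac{m}{\max(M,m/2)},\qquad X=\frac{\chi M}{m}\,\frac{V(\tau)}{R\vee1}.
\]
Both lie in $[0,2]$. Outside the exceptional event of Theorem \ref{thm:lln} we have $M\ge V(1)\ge m/2$. There $X$ is the false discovery proportion and $\chi=V(1)/M+O(1/n)$. It thus suffices to prove $\E X=\alpha\E\chi+O(n^{-1/5})$.

When $\tau>0$ we have $X=\alpha\chi V(\tau)/(m\tau)$. Theorem \ref{thm:lln} therefore gives
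\begin{equation}\label{eq:large}
\E[X;\tau>t_*]=\alpha\E[\chi;\tau>t_*]+O(1/n).
\end{equation}

For small thresholds, \eqref{eq:loo} gives
\[
X\1\{\tau\le t_*\}=\frac{\alpha\chi}{m}\sum_{x\in\mathcal T\cap D}\frac{\1\{\pv_x\le\tau_x\le t_*\}}{\tau_x}.
\]
Only maxima with $\pv_x\le t_*$ contribute. For these, \eqref{eq:loo} shows that $\tau_x\le t_*$ if and only if $\tau\le t_*$. Checking the three possible positions of $\tau_x$, we get
\[
\frac{\1\{\pv_x\le\tau_x\le t_*\}}{\tau_x}=\frac{\1\{\tau\le t_*\}}{t_*}+\int_{\pv_x}^{t_*}\frac{\1\{\tau_x\le s\}}{s^2}\,ds-\frac{\1\{\tau_x<\pv_x\}}{\pv_x}.
\]
Since $\tau_x\in\alpha\mathbb Q$, almost surely $\tau_x\ne\pv_x$ for all $x$. Define
\[
Z_{x,t}=\frac{K_\mu(x,u_t)}{I_0(u_t)},\quad Q_t(s)=\frac1{|D|}\int_D\E\big[Z_{x,t}\Theta_s(x,Y^{x,u_t})\big]dx,\quad\bar Q(s)=\frac1s\int_0^sQ_t(s)\,dt.
\]
Applying \eqref{eq:KR} with the change of variable $u=u_t$ yields
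\begin{equation}\label{eq:small}
\frac1\alpha\E[X;\tau\le t_*]=\E\Big[\chi\frac{V(t_*)}{mt_*};\tau\le t_*\Big]+\int_0^{t_*}\big(\bar Q(s)-Q_s(s)\big)\frac{ds}s.
\end{equation}
The bounds below show that each term is integrable. By Theorem \ref{thm:lln}, the first term on the right is $\E[\chi;\tau\le t_*]+O(1/n)$.

It remains to bound the integral. For $x\in D$ and $u\ge1$, the determinant in $K_\mu(x,u)$ equals $\lambda^2u^2+O(u)$ in $L^1$. Together with $\|\mu\|_{C^3}\le n^{-2}$ on $D$ and \eqref{eq:F}, this gives
\begin{equation}\label{eq:Z}
\E|Z_{x,t}-1|\le Cn^{-1/2}\quad(t\in\mathcal W),\qquad\E Z_{x,t}\le Ce^{u_t/n^2}\le C(mt)^{-1/2}\quad(t\le1/m).
\end{equation}

Let $s\le1/(nm)$. If $\tau_x\le s$, then $M\ge\alpha/s$ and so $\chi\le ms/\alpha$. By \eqref{eq:Z}, both $\bar Q(s)$ and $Q_s(s)$ are $O(\sqrt{ms})$. These $s$ contribute $O(n^{-1/2})$ to the integral.

Let $1/(nm)\le s\le t_*$. By \eqref{eq:Z}, the range $t\le n^{-3}/m$ contributes $O(n^{-1/2})$ to $\bar Q(s)$. For the other $t\le s$, Theorem \ref{thm:dec} and \eqref{eq:Z} give $|Q_t(s)-Q_s(s)|\le n^{-1/4}(\log n)^C$. A bound of the same form therefore holds for $|\bar Q(s)-Q_s(s)|$. This range of $s$ has logarithmic length $O(\log n)$.

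The integral in \eqref{eq:small} is thus $O(n^{-1/5})$. Adding \eqref{eq:large} completes the proof.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:FDR}
For every configuration of sources and every $\rho\ge\rho_j^*$,
\[
\Big|\FDR_\rho-\alpha\,\E\Big[\frac{M_0}M\Big]\Big|\le
\begin{cases}Cj^{-1/5}&\text{if }\mathrm{Area}(\mathbb D_0^\rho)\ge B^{-j},\\ C(\log j)^{-1/5}&\text{in all cases.}\end{cases}
\]
In particular $\FDR_\rho\le\alpha+o(1)$ uniformly over all configurations. When there are no sources, the probability of making any discovery tends to $\alpha$.
\end{theorem}

\begin{proof}
Let $D$ be the dilate of $\mathbb D_0^\rho$. Suppose first that $|D|\ge\sqrt j$. For $C_0$ large, \eqref{eq:leak} implies Condition \ref{C:quiet}. Here $n\ge\frac12\log j$, and $n\ge j\log B$ if $\mathrm{Area}(\mathbb D_0^\rho)\ge B^{-j}$. Proposition \ref{prop:general} gives both bounds.

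Suppose next that $D$ is nonempty and $|D|<\sqrt j$. By \eqref{eq:leak}, the disc of radius $\sqrt j$ about a point of $D$ satisfies Condition \ref{C:quiet}. Theorem \ref{thm:lln}, applied to this disc, gives $\PP(M<cj)\le C/\log j$. By \eqref{eq:leak} and \eqref{eq:KR}, $\E V_D(t)\le C\sqrt j\,t$ for $j^{-2}\le t\le1$. Hence $\E[M_0/M]=O(1/\log j)$, and Lemma \ref{lem:small} gives the same bound for $\FDR_\rho$.
\end{proof}

For $p=1$, the order used in applications, the filtered source is negative beyond its main lobe, whose radius is asymptotically $2\sqrt{B^{-2j}+t_N}$. This permits a smaller tolerance, again with no separation or lower bound on the amplitudes.

\begin{theorem}\label{thm:lobe}
Let $p=1$, assume Condition \ref{C:flux}, and fix $\rho_0>2$. For every $\rho\ge\rho_0\sqrt{B^{-2j}+t_N}$,
\[
\FDR_\rho\le\alpha+Cj^{-1/5}+CNj^4B^{-2j}.
\]
\end{theorem}

\begin{proof}
We may assume $Nj^4\le L^2$. Let $D$ and $D^*$ be the dilated null regions for $\rho$ and $\rho_j^*$, and let $E=D\setminus D^*$. Then $|E|\le|S\setminus D^*|\le CNj$. Theorem \ref{thm:FDR} gives $\FDR(D^*)\le\alpha+Cj^{-1/5}$, and Theorem \ref{thm:lln} gives $\PP(M<cL^2)\le C/j$. It remains to bound $\FDR(E)$.

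For $\rho_0\sqrt T\le d\le L\rho_j^*$, \eqref{H3} gives
\[
\Psi(d)=\frac{e^{-d^2/4T}}{4\pi T^2}\Big(1-\frac{d^2}{4T}+o(1)\Big)<0,\qquad|\nabla^2\Psi|\le Cd^2|\Psi|\le Cj|\Psi|.
\]
Sum over the sources within distance $L\rho_j^*$ of $x\in E$, and use \eqref{eq:leak} for the others. Since the nearby terms have the same sign,
\[
\mu(x)\le1/L,\qquad|\nabla^2\mu(x)|\le Cj(1+|\mu(x)|).
\]
Also $u_\alpha\ge-C$, because $I_0\le C\phi$ on $(-\infty,0]$. So for $u\ge u_\alpha$,
\[
\E K_\mu(x,u)\le Cj^2(1+|u|+|\mu(x)|)^2\phi(u-\mu(x))\le Cj^2(1+|u|)^2\phi(u)e^{|u|/L}.
\]
By \eqref{eq:F}, $\E V_E(t)\le Cj^2|E|\,t$ for $L^{-3}\le t\le\alpha$. Lemma \ref{lem:small} with $m'=cL^2$ gives $\FDR(E)\le C/j+CNj^4/L^2$.
\end{proof}

\begin{remark}\textbf{[The order $B^{-j}$ is optimal.]}
Let $t_N\le B^{-2j}$. By \eqref{H3}, $\nabla^2\Psi\preceq-cI$ on a disc of some fixed radius $4c_0$. Place two sources of amplitude $1$ at distance $2c_0$ on $S$, and let $\rho\le c_0B^{-j}/2$. Within distance $2c_0$ of their midpoint, $\mu$ is strictly concave and has its maximum at the midpoint. Since $c_k\asymp L^{1+\gamma/2}$, with probability tending to one $Y$ has no critical point in the signal region and has a maximum of height at least $L$ near the midpoint. By \eqref{eq:KR}, $\E M\le L^C$, so this maximum is significant with probability tending to one. Thus $\FDR_\rho\to1$.
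\end{remark}

The error term in Theorem \ref{thm:FDR} cannot be dropped, even when there are no sources.

\begin{proposition}\label{prop:fixed}
Let $p=1$, $C_\ell=(\ell(\ell+1))^{-2}$ and $N=0$. For each fixed large $j$,
\[
\lim_{\alpha\to0}\FDR/\alpha=\E M\asymp B^{2j}.
\]
\end{proposition}

\begin{proof}
Here $r$ is a positive multiple of $h_2-1/|S|$. Since $P_\ell'$ is the Gegenbauer polynomial $C_{\ell-1}^{3/2}$, the derivative of $r$ with respect to $\cos(d/L)$ is a positive multiple of a heat kernel on $\mathbb S^4$. It is therefore strictly positive on $[-1,1]$. So $r_x$ has exactly two critical points, a nondegenerate maximum and a nondegenerate minimum.

As $u\to\infty$, $Y^{x,u}/u\to r_x$ in $C^2$ almost surely, so $Y^{x,u}$ eventually has exactly one local maximum. Also $Z_{x,t}\to1$ in $L^1$ as $t\to0$. Since $\FDR=\PP(R\ge1)$, formula \eqref{eq:KR} gives
\[
\alpha\,\E M=\E V_S(\alpha)\ge\FDR\ge\E\sum_{x\in\mathcal T}\1\{\pv_x\le\alpha,\ M=1\}=(1-o(1))\,\alpha\,\E M.\qedhere
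\]
\end{proof}

\subsection{The limiting power}

The following formula is the counterpart for peaks of the boundary found in \cite{ACR} for independent Gaussian sequences.

\begin{theorem}\label{thm:power}
Assume Condition \ref{C:flux}, and let the $N\ge1$ sources be more than $2\rho_j^*$ apart on $\mathbb S^2$. Put $v_N=\sqrt{2\log(B^{2j}/N)}$. For $\rho\ge B^{-j}$, uniformly over such configurations,
\[
\mathrm{Power}_\rho\ge\frac1N\sum_{k=1}^N\Phi(A_k-v_N)-o(1).
\]
If moreover $\rho\le\rho_j^*$ and $N\le B^{(2-\epsilon)j}$ for a fixed $\epsilon>0$, the two sides differ by $o(1)$.
\end{theorem}

\begin{proof}
Let $M_1$ count the maxima within distance $L\rho_j^*\asymp\sqrt j$ of a source. In the $k$th disc, $\mu=\varphi(\varrho)+O(1/L)$ in $C^2$, where $\varrho=d(\cdot,\xi_k)$ and $\varphi=c_k\Psi$. By \eqref{eq:KR}, the mean number of maxima in this disc is at most
\[
C\int_0^{L\rho_j^*}e^{-c\varphi'^2}(1+|\varphi''|)(\varrho+|\varphi'|)\,d\varrho.
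\]
By \eqref{H3}, $e^{\varrho^2/4T}\Psi''$ is a polynomial of degree $2p+2$ up to $o(1)$ in $C^{2p+2}$. By Rolle's theorem, $\varphi''$ has at most $2p+2$ zeros. Changing variable to $\varphi'$ between them, in the terms containing $|\varphi''|$, shows that the integral is $O(j)$. Separation gives $N\le CL^2/j$. Hence $v_N\to\infty$ and
\begin{equation}\label{eq:M1}
\E M_1\le CNj,\qquad\E M\le CL^2.
\end{equation}
Also $\Psi(\varrho)/\Psi(0)\le1-c\min(\varrho^2,1)$ on each disc. This follows from \eqref{H3}, since the planar limit of $\Psi$ is the Fourier transform of a positive density.

\emph{Lower bound.} Fix $\delta>0$. Let $N'$ count the sources with a local maximum above $v_N+\delta$ within distance $1$. If $A_k\ge v_N/2$, then with probability $1-o(1)$ the maximum of $Y$ over the unit disc about $\xi_k$ is interior. It is at least $A_k+f(\xi_k)-1/L$. For the other sources, $\Phi(A_k-v_N)=o(1)$. Thus
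\[
\E N'/N\ge\frac1N\sum_k\Phi(A_k-v_N-\delta)-o(1).
\]
By \eqref{eq:F}, $F(v_N+\delta)=o(N/L^2)$. By \eqref{eq:M1}, it is at most $\alpha\delta N/M$ with probability $1-o(1)$. On that event, if $N'\ge\delta N$, all $N'$ maxima are significant. So $\mathrm{Power}_\rho\ge\E N'/N-\delta-o(1)$. Now let $\delta\to0$.

\emph{Upper bound.} Apply Theorem \ref{thm:lln} outside the discs. By \eqref{eq:M1}, with probability $1-o(1)$ either $\tau\le t_*$ or
\[
(1-o(1))m\tau/\alpha\le R\le(1+o(1))m\tau+Nj^2.
\]
In both cases $\tau\le Nj^C/L^2$. Since $v_N\asymp\sqrt j$, every significant maximum then exceeds $v_N-o(1)$.

On the $k$th disc, $\sup|f|=O_{\PP}(\sqrt{\log j})$. If $A_k<v_N/2$, source $k$ is therefore detected with probability $o(1)$. Otherwise the bound on $\Psi/\Psi(0)$ shows that the supremum of $Y$ over the disc is $A_k+f(\xi_k)+o_{\PP}(1)$, uniformly in $k$. Source $k$ is then detected with probability at most $\Phi(A_k-v_N)+o(1)$.
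\end{proof}

\begin{remark}\textbf{[Comparison with \cite{CCFMS}.]}
There the sources are $\rho\sim j^\nu B^{-j}$ apart. Assume Condition \ref{C:flux} and $\nu>1/2$, the range in which the leakage term in the proof of \cite[Lemma 5.1]{CCFMS} vanishes for every $B$. Then $Nj=o(L^2)$, so Theorem \ref{thm:lln} and \eqref{eq:M1} give $M=(1+o_{\PP}(1))\iota|S|$. Theorem \ref{thm:FDR} becomes
\[
\FDR_\rho=\alpha\,\mathrm{Area}(\mathbb D_0^\rho)/4\pi+o(1),
\]
whereas the bound in \cite[Theorem 5.6]{CCFMS} tends to $\alpha$. Power consistency is proved there for $A_k\ge cB^{j(1+\gamma/2)}$. By Theorem \ref{thm:power}, $\min_kA_k-v_N\to\infty$ suffices, and $v_N=O(\sqrt j)$.
\end{remark}

\begin{remark}\textbf{[What remains open.]}
We do not claim that the rates in Theorem \ref{thm:FDR} are optimal. We have not proved control at tolerance $O(B^{-j})$ when $p\ge2$, or when $N$ is of order $B^{2j}/j^4$ or larger.
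\end{remark}

\appendix

\section{Proof of Theorem \ref{thm:lln}}

Fix $t\in[1/m,1]$ and write $V=V(t)$. By the Kac--Rice formula, maxima with $|JY(x)|>n$ contribute at most $C|D|e^{-cn^2}$ to $\E V$, which is smaller than any power of $1/n$. For $x\in D$, the densities of $JY(x)$ and $Jf(x)$ have ratio $1+O(1/n)$ on the ball of radius $n$. Hence
\begin{equation}\label{eq:mean}
\E V=mt\,(1+O(1/n)).
\end{equation}

Let $V'$ count those maxima in $V$ for which $|JY(x)|\le n$ and $\nabla^2Y(x)\preceq-n^{-5}I$. If the first condition holds and the second fails, the Kac--Rice determinant is $O(n^{-4})$. By \eqref{eq:F}, $\PP(Y(x)\ge u_t)\le Ct$. Therefore
\[
\E(V-V')\le Cn^{-4}mt.
\]
Let $V''$ count those maxima in $V'$ for which also $\|Y\|_{C^3}\le n$ on the unit ball about $x$. By \eqref{eq:KR} and Lemma \ref{lem:noise}(a), $\E(V'-V'')\le Cn^2|D|e^{-cn^2}$.

The field $Y$ is strictly concave within distance $cn^{-6}$ of a point counted by $V''$, so these points are $cn^{-6}$ apart. The number of ordered pairs of them at distance at most $n^{10/\eta}$, including the diagonal, is thus at most $Cn^bV''$, where $b=12+20/\eta$.

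At larger distances, the cross-covariances of the two jets are $O(n^{-10})$ by Lemma \ref{lem:noise}(b). By Lemma \ref{lem:noise}(c), their joint density is at most $1+Cn^{-8}$ times the product of the marginal densities, wherever both jets have norm at most $n$. Apply the Kac--Rice formula to $(\nabla Y(x),\nabla Y(x'))$. It shows that the mean number of distant pairs counted by $V'$ is at most $(1+Cn^{-8})(\E V')^2$. Consequently
\[
\mathrm{Var}\,V''\le Cn^bmt+Cn^{-8}(mt)^2.
\]

Take $a=b+8$. For $t\ge t_*$ we obtain $\E|V-\E V|\le Cn^{-4}mt$, which with \eqref{eq:mean} gives the first assertion. It also gives $\PP(|V-\E V|>mt/n)\le Cn^{-3}$. Apply this on a geometric grid in $[t_*,1]$ with ratio at most $1+1/n$ and $O(n^2)$ points. A union bound and the monotonicity of $V(\cdot)$ give the second assertion.\qed

\section{Proof of Theorem \ref{thm:dec}}\label{A:dec}

\subsection{Shifts of constant sign}

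Let $\mathcal H$ be the Cameron--Martin space of $f$. A radial function $k=\sum_{\ell\ge1}\hat k_\ell P_\ell(\cos(d/L))$ has $\|k\|_{\mathcal H}^2=\sum\hat k_\ell^2/w_\ell$. In particular $\|r_x\|_{\mathcal H}=1$. Every element of $\mathcal H$ has mean zero, but its sign changes can be confined to a small disc.

\begin{lemma}\label{lem:shift}
There are smooth functions $k_+$ and $k_-$ of $d=d(x,\cdot)$ such that
\[
k_\pm(x)=1,\qquad\pm k_\pm>0\ \text{ for }d\ge\epsilon_0,\qquad\|k_\pm\|_{\mathcal H}\le C,\qquad|\nabla^ik_\pm|\le Ce^{-cd^2}\ \ (i\le3).
\]
\end{lemma}

\begin{proof}
Consider the Banach space of functions $\psi$ on $[0,\infty)$ with $e^{v/12}\psi(v)\in C[0,\infty]$, normed by $\sup e^{v/12}|\psi(v)|$. The functions $e^{-v/4t}$, $2\le t\le3$, span a dense subspace. Indeed, a finite signed measure on $[0,\infty]$ that annihilates $e^{-sv}$ for all $s\in[0,1/24]$ vanishes, by uniqueness of the Laplace transform.

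The constraints
\[
\psi(0)=1,\qquad\int_0^\infty v^q\psi(v)\,dv=0\quad(0\le q<p)
\]
define a closed affine subspace of finite codimension. It contains a function equal to $\pm e^{-v/12}$ for $v\ge\epsilon_0^2$, since the moments can be adjusted inside $(0,\epsilon_0^2)$. A dense linear subspace meets such an affine subspace in a dense subset of it. So there is a finite sum
\[
\psi(v)=\sum_ib_i(4\pi t_i)^{-1}e^{-v/4t_i},\qquad t_i\in[2,3]\text{ distinct},
\]
that satisfies the constraints and has $\pm\psi(v)\ge\frac12e^{-v/12}$ for $v\ge\epsilon_0^2$. The moment constraints read $\sum b_it_i^q=0$ for $q<p$. Letting $v\to\infty$ shows that $t_i=3$ occurs, with a coefficient of sign $\pm$.

Put $k=\sum b_ih_{t_i}$. By \eqref{H1}, the term with $t_i=3$ dominates beyond some fixed distance. Up to that distance, $k(d)\to\psi(d^2)$ uniformly, by \eqref{H3}. Hence for large $L$ the function $k_\pm=k/k(0)$ has the required value and sign. Its decay follows from \eqref{H2}. Finally, $|\sum b_ie^{-t_i\zeta^2}|\le C\zeta^{2p}e^{-2\zeta^2}$. So $\hat k_0=0$ and
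\[
\|k\|_{\mathcal H}^2\le CL^{-1}\sum_\ell\zeta_\ell^{1+\gamma}e^{-2\zeta_\ell^2}\le C.\qedhere
\]
\end{proof}

\subsection{Stability of the critical points}

\begin{lemma}\label{lem:stable}
Assume Condition \ref{C:quiet} with $C_1$ large. Let $x\in D$, $u\asymp\sqrt n$, $\delta=O(n^{-1/2}\log n)$ and $k\in\{k_+,k_-\}$. Outside an event of probability at most $n^{-1/4}(\log n)^C$, the following holds for all $\sigma\in[0,\delta]$. The function $Y^{x,u}+\sigma k$ is Morse, and its only critical point within distance $\epsilon_0$ of $x$ is a maximum at $x$.
\end{lemma}

\begin{proof}
Write $Y^{x,u}=ur_x+g$. The mean of $g$ differs from $\mu$ by $O(n^{-2})$ in $C^3$, and Lemma \ref{lem:noise}(a) applies to $g-\E g$. By Lemma \ref{lem:noise}(c), the vector $(\nabla g,\nabla^2g)$ has a uniformly bounded density at each point at distance at least $\epsilon_0$ from $x$. Put $d_1=\frac12C_1\sqrt{\log n}$. This is $o(L)$, because $e^n\le4\pi L^2$. We treat three zones.

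\medskip\noindent\emph{The disc $d\le\epsilon_0$.} Here $u\nabla^2r_x\preceq-cuI$. With probability at least $1-Ce^{-cn}$, all the functions $Y^{x,u}+\sigma k$ have negative definite Hessian throughout the disc. Their gradients vanish at $x$, which is therefore their only critical point there.

\medskip\noindent\emph{The region $d\ge d_1$.} Cover it by unit balls with bounded overlap and centres in the region. Consider one whose centre is at distance $d$ from $x$. On the doubled ball, $\|\sigma k\|_{C^2}\le\beta:=Ce^{-cd^2}$. Put $U=n+d$ if $d+2\le C_1\sqrt{\log\Lambda}$, and $U=\Lambda+n+d$ otherwise. Except with probability $Ce^{-c(n+d)^2}$, we have $\|Y^{x,u}\|_{C^3}\le U$ on the doubled ball.

Suppose this holds, and some $Y^{x,u}+\sigma k$ has a degenerate critical point in the unit ball. Then on a ball of radius $c\beta/U$, the gradient of $Y^{x,u}$ has norm at most $2\beta$, and its Hessian has norm at most $U$ and an eigenvalue in $[-2\beta,2\beta]$. At a fixed point this has probability at most $C\beta^3U^2$. Markov's inequality, applied to the area of the set of such points, bounds the probability of the event by $C\beta U^4$.

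For $C_1$ large, both choices of $U$ give $\beta U^4\le Cd^4e^{-cd^2/2}$. Summing over the balls gives $O(1/n)$.

\medskip\noindent\emph{The annulus $\epsilon_0\le d\le d_1$.} The preceding bound is useless here, since the mean has size $u$ and $\delta u$ is not small. We use instead that $r_x$ is radial. Take polar coordinates $(\varrho,\theta)$ about $x$ and put $\varphi(\varrho)=ur(\varrho)$. The first four derivatives of $\varphi$ are $O(u)$.

Write $A\lesssim A'$ for $A\le(\log n)^CA'$; thus $\delta\lesssim1/u$. Outside an event of probability $O(1/n)$, all partial derivatives of $g$ in $(\varrho,\theta)$ up to order three are bounded on the annulus by a deterministic number $U_0$, with $1\le U_0\lesssim1$. We work on this event. The five partial derivatives of orders one and two still have a bounded joint density, because $\varrho\ge\epsilon_0$.

Split $[\epsilon_0,d_1]$ into intervals $\mathcal I$ of length comparable to $1/u$. On each, $\varphi'$, $\varphi''$ and $\varphi'''$ vary by $O(1)$. Let $\omega_2=1+|\varphi''|$ and $\omega_3=1+|\varphi'''|$, evaluated at the midpoint of $\mathcal I$. Split $\mathcal I\times[0,2\pi]$ into $O(u\omega_2)$ cells of sides at most $1/(u\omega_2)$ and $1/u$.

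Suppose that some $Y^{x,u}+\sigma k$ has a degenerate critical point in a cell. Then $|\varphi'|\lesssim1$ on $\mathcal I$. By the mean value theorem, at the centre of the cell
\begin{equation}\label{eq:cell}
|\varphi'+g_\varrho|\lesssim\frac1u,\qquad|g_\theta|\lesssim\frac1u,\qquad\big|(\varphi''+g_{\varrho\varrho})g_{\theta\theta}-g_{\varrho\theta}^2\big|\lesssim\beta_{\mathcal I}:=\frac1u\Big(\omega_2+\frac{\omega_3}{\omega_2}\Big).
\end{equation}
For any $\beta>0$,
\[
\mathrm{Vol}\big\{X\in[-U_0,U_0]^3:|(\varphi''+X_1)X_2-X_3^2|\le\beta\big\}\le CU_0^2\beta/\omega_2.
\]
If $|\varphi''|\ge2U_0$, this follows by integrating first in $X_2$. Otherwise an affine change of variables turns the expression into $s_0^2-s_1^2-s_2^2$ with $|s_0|\le2U_0$, and each section at fixed $s_0$ has area at most $2\pi\beta$.

So \eqref{eq:cell} has probability $\lesssim u^{-2}\beta_{\mathcal I}/\omega_2$, and the cells over $\mathcal I$ contribute $\lesssim\beta_{\mathcal I}/u$. Summing over the intervals on which $|\varphi'|\lesssim1$ gives a total
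\begin{equation}\label{eq:total}
\lesssim\frac1u\int_{\epsilon_0}^{d_1}\Big(\frac{1+|\varphi''|}{1+|\varphi'|}+\frac{1+|\varphi'''|}{1+|\varphi''|}\Big)d\varrho.
\end{equation}

Let $\psi$ be $\varphi'$ or $\varphi''$, so that $|\psi|,|\psi''|\le Cu$. On an interval of length $u^{-1/2}$, either $\psi'$ has a zero, in which case $|\psi'|\le C\sqrt u$, or $\psi$ is monotone. In both cases the integral of $|\psi'|/(1+|\psi|)$ over the interval is $O(\log u)$. Hence \eqref{eq:total} is $\lesssim u^{-1/2}\asymp n^{-1/4}$.
\end{proof}

\subsection{Conclusion of the proof}

We may assume $t\le t'$. Put $u=u_{t'}$ and $\delta=u_t-u_{t'}\ge0$. By \eqref{eq:window}, Lemma \ref{lem:stable} applies. We have
\[
Y^{x,u}+\delta k_\pm=Y^{x,u+\delta}+\delta(k_\pm-r_x).
\]
The function $k_\pm-r_x$ vanishes at $x$ together with its gradient. It therefore belongs to the Cameron--Martin space of $g$, with norm at most $C$. By the Cameron--Martin formula and Pinsker's inequality, the laws of $Y^{x,u}+\delta k_\pm$ and $Y^{x,u+\delta}$ are within $C\delta$ in total variation.

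On the event of Lemma \ref{lem:stable}, the implicit function theorem and compactness show that the critical points of $Y^{x,u}+\sigma k_\pm$ follow disjoint smooth paths $x_\sigma$, $0\le\sigma\le\delta$, each with constant index. In particular $M$, and hence $\chi$, is constant. Along each path the critical value has derivative $k_\pm(x_\sigma)$. Every path other than the constant path $x$ stays outside the disc of radius $\epsilon_0$, so this derivative has sign $\pm$.

Adding $\delta k_+$ thus lowers all the other $p$-values and cannot decrease $\tau_x$. Adding $\delta k_-$ raises them and cannot increase $\tau_x$. With probability at least $1-2n^{-1/4}(\log n)^C$, therefore,
\[
\Theta_s(x,Y^{x,u}+\delta k_+)\le\Theta_s(x,Y^{x,u})\le\Theta_s(x,Y^{x,u}+\delta k_-).
\]
Both outer terms have expectation $\E\Theta_s(x,Y^{x,u+\delta})+O(\delta)$, and the theorem follows.\qed

\begin{thebibliography}{99}\small
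\bibitem{ACR} Abraham, K., Castillo, I. and Roquain, E. (2024). Sharp multiple testing boundary for sparse sequences. \emph{Ann. Statist.} 52.
\bibitem{AW} Aza\"is, J.-M. and Wschebor, M. (2009). \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley.
\bibitem{BH} Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. Roy. Statist. Soc. B} 57.
\bibitem{BY} Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.} 29.
\bibitem{BGV} Berline, N., Getzler, E. and Vergne, M. (1992). \emph{Heat Kernels and Dirac Operators}. Springer.
\bibitem{CD} Carr\'on Duque, J., Buzzelli, A., Fantaye, Y., Marinucci, D., Schwartzman, A. and Vittorio, N. (2019). Point source detection and false discovery rate control on CMB maps. arXiv:1902.06636.
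\bibitem{CY} Cheeger, J. and Yau, S.-T. (1981). A lower bound for the heat kernel. \emph{Comm. Pure Appl. Math.} 34.
\bibitem{CCFMS} Cheng, D., Cammarota, V., Fantaye, Y., Marinucci, D. and Schwartzman, A. (2020). Multiple testing of local maxima for detection of peaks on the (celestial) sphere. \emph{Bernoulli} 26, 31--60. Statements and numbering are quoted from arXiv:1602.08296.
\bibitem{CS} Cheng, D. and Schwartzman, A. (2017). Multiple testing of local maxima for detection of peaks in random fields. \emph{Ann. Statist.} 45.
\bibitem{CH} Clarke, S. and Hall, P. (2009). Robustness of multiple testing procedures against dependence. \emph{Ann. Statist.} 37.
\bibitem{Dob} Dobriban, E. (2026). The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.
\bibitem{Eld} Eldar, A., Mor Waknin, K., Davenport, S., Bendory, T., Schwartzman, A. and Shkolnisky, Y. (2024). Object detection under the linear subspace model with application to cryo-EM images. arXiv:2405.00364.
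\bibitem{FZ} Ferreira, J. A. and Zwinderman, A. H. (2006). On the Benjamini--Hochberg method. \emph{Ann. Statist.} 34.
\bibitem{GM} Geller, D. and Mayeli, A. (2009). Continuous wavelets on compact manifolds. \emph{Math. Z.} 262.
\bibitem{GF} Gontscharuk, V. and Finner, H. (2013). Asymptotic FDR control under weak dependence: a counterexample. \emph{Statist. Probab. Lett.} 83.
\bibitem{GT} Green, A. and Taylor, J. (2025). Inference for location and height of peaks of a standardized field after selection. arXiv:2512.04059.
\bibitem{Lei} Lei, L. (2026). How much can Gaussian dependence inflate the Benjamini--Hochberg procedure's FDR? arXiv:2607.14812.
\bibitem{LY} Li, P. and Yau, S.-T. (1986). On the parabolic kernel of the Schr\"odinger operator. \emph{Acta Math.} 156.
\bibitem{Lin} Lindgren, G. (1972). Local maxima of Gaussian fields. \emph{Ark. Mat.} 10.
\bibitem{MV} Muirhead, S. and Vanneuville, H. (2020). The sharp phase transition for level set percolation of smooth planar Gaussian fields. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56.
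\bibitem{NS} Nazarov, F. and Sodin, M. (2016). Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions. \emph{J. Math. Phys. Anal. Geom.} 12.
\bibitem{SGA} Schwartzman, A., Gavrilov, Y. and Adler, R. J. (2011). Multiple testing of local maxima for detection of peaks in 1D. \emph{Ann. Statist.} 39, 3290--3319.
\bibitem{SG} Shang, Z. and Guo, W. (2026). A dimension-free bound on the FDR of the Benjamini--Hochberg procedure under slowly decaying Gaussian correlations. arXiv:2611.32898.
\bibitem{Wei} Wei, Z. (2026). Uniform FDR consistency of the Benjamini--Hochberg procedure under Gaussian dependence. arXiv:2611.40273.
\end{thebibliography}

\end{document}
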